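\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{mainthm}[equation]{Main Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fsf}{\mathsf F}
\newcommand{\Lsf}{\mathsf L}
\newcommand{\calL}{\mathcal L}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\bd}{\boldsymbol{\delta}}
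\newcommand{\br}{\boldsymbol{\rho}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}

\title[A short proof of a hypergeometric decomposition]{A short proof of the hypergeometric decomposition \\ of symmetric K3 quartic pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
Doran, Kelly, Salerno, Sperber, Voight, and Whitcher factored the $L$-series of five pencils of quartic K3 surfaces into hypergeometric $L$-series. We prove their theorem by one calculation that covers all five pencils and all odd prime powers. We index the pencils by permutations of four letters; we account for all coordinate hyperplanes with a $2\times 2$ matrix whose square is scalar; and we obtain one hypergeometric factor from each cyclic subgroup of a group of order at most $16$. The point count uses only classical identities for Gauss sums.
\end{abstract}

\maketitle

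\tableofcontents

\section{Introduction}

\subsection{Motivation}

Weil \cite{Weil} and Delsarte \cite{Delsarte} showed how to count points on hypersurfaces with few monomials by means of Gauss sums. When Koblitz \cite{Koblitz} applied their method to pencils, he met character sums that resemble hypergeometric series. Such sums were then studied by Greene \cite{Greene} and Katz \cite{Katz}. For parameters defined over $\Q$, Beukers--Cohen--Mellit \cite{BCM} freed them from congruence conditions on the size of the field. It therefore makes sense to ask for a hypergeometric description of the whole $L$-series of a pencil over $\Q$.

\subsection{Our context}

Doran--Kelly--Salerno--Sperber--Voight--Whitcher \cite{DKSSVW} gave such a description for five pencils of quartic surfaces. We write these pencils in one formula. For a permutation $\sigma$ of $\{0,1,2,3\}$, let $X_{\sigma,\psi}\subset\PP^3$ be the zero locus of
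\begin{equation}\label{eqn:F}
F:=\sum_{i=0}^3 x_i^3x_{\sigma(i)}-4\psi x_0x_1x_2x_3 .
\end{equation}
The pencils of \cite{DKSSVW} correspond to the five conjugacy classes of $S_4$:
\begin{equation}\label{table:pencils}
\begin{array}{c|ccccc}
\text{Pencil} & \Fsf_4 & \Fsf_1\Lsf_3 & \Fsf_2\Lsf_2 & \Lsf_2\Lsf_2 & \Lsf_4\\ \hline\hline
\sigma & \mathrm{id} & (1\,2\,3) & (2\,3) & (0\,1)(2\,3) & (0\,1\,2\,3)\\
\text{Bad primes} & 2 & 2,7 & 2 & 2 & 2,5
\end{array}
\end{equation}
We use the name of a pencil and its permutation interchangeably.

\subsection{Notation}

Let $\psi\in\Q\smallsetminus\{0,\pm1\}$ and $t:=\psi^{-4}$. Let $S$ consist of the bad primes in \eqref{table:pencils} and the primes at which $t$ or $t-1$ is not a unit. For $p\notin S$, the surface $X_{\sigma,\psi}$ is smooth over $\F_p$ (Lemma \ref{lem:smooth}), so
\begin{equation}\label{eqn:zeta}
\exp\biggl(\sum_{n\geq1}\#X_{\sigma,\psi}(\F_{p^n})\frac{T^n}{n}\biggr)=\frac{1}{(1-T)(1-pT)(1-p^2T)P_p(T)},
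\end{equation}
with $P_p(T)$ the characteristic polynomial of Frobenius on primitive middle cohomology. We put $L_S(X_{\sigma,\psi},s):=\prod_{p\notin S}P_p(p^{-s})^{-1}$.

For a number field $M$, we write $\zeta_{M,S}(s)$ for its Dedekind zeta function without the Euler factors above $S$. For $u\in M^\times$, we write $\phi_u(\frakp):=\bigl(\frac{u}{\frakp}\bigr)$ for the quadratic character of $M(\sqrt u)\,|\,M$. The symbol $L_S(H(\ba;\bb\,|\,t),M,s,\phi)$ denotes the hypergeometric $L$-series over $M$ with parameters $\ba,\bb$, twisted by $\phi$; we drop $M=\Q$ and $\phi=1$ from the notation. The definitions are in sections \ref{sec:hyp} and \ref{sec:Lseries}. Seven such series occur:
\begin{equation}\label{eqn:seven}
\begin{aligned}
\calL_1&:=L_S(H(\tfrac14,\tfrac12,\tfrac34;0,0,0\,|\,t),s),\\
\calL_2&:=L_S(H(\tfrac14,\tfrac34;0,\tfrac12\,|\,t),s-1,\phi_{-1}),\\
\calL_4&:=L_S(H(\tfrac12;0\,|\,t),\Q(\sqrt{-1}),s-1,\phi_{\sqrt{-1}}),\\
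\calL_{4'}&:=L_S(H(\tfrac18,\tfrac38,\tfrac58,\tfrac78;0,\tfrac14,\tfrac12,\tfrac34\,|\,t),\Q(\sqrt{-1}),s-1,\phi_{\sqrt{-1}}\phi_\psi),\\
\calL_5&:=L_S(H(\tfrac15,\tfrac25,\tfrac35,\tfrac45;0,\tfrac14,\tfrac12,\tfrac34\,|\,t^{-1}),\Q(\zeta_5),s-1),\\
\calL_7&:=L_S(H(\tfrac1{14},\tfrac9{14},\tfrac{11}{14};0,\tfrac14,\tfrac34\,|\,t^{-1}),\Q(\zeta_7),s-1),\\
\calL_8&:=L_S(H(\tfrac18,\tfrac58;0,\tfrac14\,|\,t^{-1}),\Q(\zeta_8),s-1,\phi_{\sqrt2}).
\end{aligned}
\end{equation}

\subsection{Results}

We give a new proof of the main theorem of \cite{DKSSVW}.

\begin{mainthm}[Doran--Kelly--Salerno--Sperber--Voight--Whitcher]\label{mainthm}
With the notation above:
\begin{enumerate}[\upshape(a)]
\item $L_S(X_{\Fsf_4,\psi},s)=\calL_1\,\calL_2^3\,\calL_4^6$;
\item $L_S(X_{\Fsf_1\Lsf_3,\psi},s)=\calL_1\,\calL_7$;
\item $L_S(X_{\Fsf_2\Lsf_2,\psi},s)=\calL_1\,\calL_2\,\calL_4\,\calL_8\cdot\bigl(\zeta_{\Q(\zeta_8),S}(s-1)/\zeta_{\Q,S}(s-1)\bigr)^2$;
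\item $L_S(X_{\Lsf_2\Lsf_2,\psi},s)=\calL_1\,\calL_2\,\calL_{4'}\cdot\zeta_{\Q(\sqrt{-1}),S}(s-1)^4$;
\item $L_S(X_{\Lsf_4,\psi},s)=\calL_1\,\calL_5\cdot\zeta_{\Q,S}(s-1)^2$.
\end{enumerate}
Moreover, the parameters of $\calL_7$ and $\calL_8$ have fields of definition $K=\Q(\sqrt{-7})$ and $K=\Q(\sqrt{-1})$, respectively. Their $L$-series, over $K$ or over the fields in \eqref{eqn:seven}, are unchanged on replacing the parameters by $(\tfrac3{14},\tfrac5{14},\tfrac{13}{14};0,\tfrac14,\tfrac34)$ and $(\tfrac38,\tfrac78;0,\tfrac34)$, respectively.
\end{mainthm}

In \cite{DKSSVW}, the subscript $S$ on the zeta functions in (d) and (e) is left implicit.

The proof also explains the shape of the answer. To each pencil we attach a finite abelian group, isomorphic in the five cases to $(\Z/4\Z)^2$, $\Z/7\Z$, $\Z/8\Z$, $\Z/4\Z$, and $\Z/5\Z$. Each cyclic subgroup, of order $N$ say, gives one hypergeometric factor over $\Q(\zeta_N)$. For instance, the exponents $1,3,6$ in (a) count the cyclic subgroups of $(\Z/4\Z)^2$ of orders $1,2,4$.

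\subsection{Contribution and relation to previous work}

The original proof \cite[\S\S 3--4, Appendix B]{DKSSVW} treats each pencil and each congruence class of $q$ in turn. The count on the torus is divided into clusters of characters. Each cluster is compared with a hypergeometric sum suggested by a Picard--Fuchs equation, and this comparison leaves extra products of Gauss sums. These products cancel against separate counts on the coordinate hyperplanes. Euler factors are then matched according to the splitting of $p$. Davis et al.\ \cite{Davis} treat the other five Delsarte quartic pencils, again one at a time.

We keep the clusters of \cite{DKSSVW}, but we add in the coordinate hyperplanes first, for all $\sigma$ together. After that, every cluster is exactly a multiple of a hypergeometric sum, and its parameters can be read from a representative. There are no extra terms to track, no curves to count, no differential equations, and no cases according to splitting. We use no result of \cite{DKSSVW}; the two short Gauss sum evaluations for rows $7$ and $8$ of Lemma \ref{lem:table} also appear there, and we repeat their proofs.

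The closest formula to ours is due to Abdelraouf \cite{Abdelraouf}. Extending \cite{BCM}, he counts points on the closure of a hypersurface with $d+2$ monomials in the $d$-dimensional toric variety of its Newton polytope. His summands have the same form as our $W(v)$, and Proposition \ref{prop:cluster} is in essence a small case of his theory of gamma triples. He recovers the point count for $\Fsf_4$ in this way. For the other four pencils the toric variety is not $\PP^3$, so a further comparison with the quartic would be needed. Our Proposition \ref{prop:count} counts on the quartic directly, without toric geometry, and the same step produces the Dedekind zeta factors.

Hypergeometric sums with common parameters cancelled appear in work of Miyatani \cite{Miyatani}, who discards unwanted terms using the theory of weights under congruence conditions on $q$, and in work of Nakagawa \cite{Nakagawa} on deformations of diagonal hypersurfaces. Kloosterman \cite{Kloosterman} studies the present pencils through Fermat covers. Our use of Pochhammer symbols for Gauss sums follows Otsubo \cite{Otsubo}, and the transfer matrix method is standard \cite[\S 4.7]{Stanley}.

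\subsection{Proof strategy and plan of paper}

In section \ref{S:counts}, we write the number of points as a sum over a group of characters, recognize each cluster in this sum as hypergeometric, and list the clusters. In section \ref{S:proof}, we take logarithms of the $L$-series and compare coefficients.

\section{Explicit formulas for the number of points}\label{S:counts}

In this section, $q$ is a power of an odd prime $p$, and $\psi$ is any element of $\F_q^\times$.

\subsection{Hypergeometric functions over finite fields}\label{sec:hyp}

Let $A:=\frac{1}{q-1}\Z/\Z\subset\Q/\Z$. Fix a generator $\omega$ of the character group of $\F_q^\times$, and let $\Theta(x):=\zeta_p^{\Tr_{\F_q|\F_p}(x)}$. For $a\in A$, put
\[ \chi_a:=\omega^{(q-1)a},\qquad G(a):=-\sum_{x\in\F_q^\times}\chi_a(x)\Theta(x). \]
The sign makes $G(0)=1$. Substituting $x^p$ for $x$ gives $G(pa)=G(a)$, and orthogonality gives
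\begin{equation}\label{eqn:fourier}
\Theta(y)=\frac{1}{1-q}\sum_{a\in A}G(a)\chi_{-a}(y)\qquad(y\in\F_q^\times).
\end{equation}
We quote two classical facts, the reflection formula and the Hasse--Davenport product relation \cite[Lemma 2.5.8, Proposition 2.5.9, Theorem 3.7.3]{Cohen}:
\begin{align}
G(a)G(-a)&=\chi_a(-1)\,q &&(a\neq0),\label{eqn:reflect}\\
\prod_{j=0}^{n-1}\frac{G(a+j/n)}{G(j/n)}&=\chi_a(n)^{-n}G(na) &&(n\mid q-1).\label{eqn:HD}
\end{align}
The case $n=2$ is the duplication formula
\begin{equation}\label{eqn:dup}
G(a)G(a+\tfrac12)=\chi_a(4)^{-1}G(2a)G(\tfrac12).
\end{equation}

We view finite multisets in $\Q/\Z$ as elements of the free abelian group on $\Q/\Z$, so that they can be added and subtracted. We write $\bg[a]$ for the multiplicity of $a$ in $\bg$, and $\#\bg$ for the total multiplicity. The notation $k\bg$ means that each \emph{entry} is multiplied by $k$, and $\overline{\bg}$ means that each entry is negated. Let $\bu_n:=\{0,\frac1n,\dots,\frac{n-1}n\}$.

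Call $\bg$ \emph{admissible} if it lies in the subgroup generated by the singletons $\{a\}$ with $a\in A$ and the $\bu_n$ with $p\nmid n$. For admissible $\bg$ and $m\in A$, define the Pochhammer symbol $(\bg)_m\in\C^\times$ by
\[ (\{a\})_m:=\frac{G(m+a)}{G(a)},\qquad(\bu_n)_m:=\chi_m(n)^{-n}G(nm),\qquad(\bg+\bg')_m=(\bg)_m(\bg')_m. \]
These rules are consistent. For $n\mid q-1$ the second follows from the other two by \eqref{eqn:HD}. The remaining $\bu_n$ and the singletons are linearly independent, since for the largest $n$ in a relation, $1/n$ would occur in $\bu_n$ alone. Checking on generators with \eqref{eqn:reflect}, we obtain the cancellation rule
\begin{equation}\label{eqn:cancel}
(\bg)_m(\overline{\bg})_{-m}=\chi_m(-1)^{\#\bg}\,q^{\bg[0]-\bg[-m]}.
\end{equation}

\begin{defn}\label{def:H}
For disjoint admissible multisets $\ba,\bb$ of size $d$ and for $t\in\F_q^\times$, put
\[ H_q(\ba;\bb\,|\,t):=\frac1{1-q}\sum_{m\in A}(\ba)_m(\overline{\bb})_{-m}\,\chi_m((-1)^dt). \]
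\end{defn}

This is the sum used in \cite[\S\S 3.1--3.2]{DKSSVW}. The hypothesis there is that $p$ divides no denominator and that $\ba=\ba_0+\ba'$ and $\bb=\bb_0+\bb'$, where $\ba',\bb'$ have entries in $A$ and $\ba_0,\bb_0$ are defined over $\Q$, that is, are integer combinations of the $\bu_n$. Write $\ba_0+\bd=\sum_i\bu_{p_i}$ and $\bb_0+\bd=\sum_j\bu_{q_j}$, where $\bd$ is the common part of the two sums. By \eqref{eqn:cancel} applied to $\bd$, the $m$th term of our sum is
\[ q^{\bd[-m]-\bd[0]}\,(\ba')_m(\overline{\bb'})_{-m}\prod_iG(p_im)\prod_jG(-q_jm)\cdot\chi_m\biggl((-1)^{d+\#\bd}\,\frac{\prod_jq_j^{q_j}}{\prod_ip_i^{p_i}}\,t\biggr). \]
This is the term of the hybrid sum of \cite[\S 3.2]{DKSSVW}, which includes both definitions in \cite{BCM}. (The displayed hybrid definition prints the last fraction inverted. The worked example that follows it, and the agreement with \cite[Theorem 1.3]{BCM}, require the fraction as written here.)

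Substituting $-m$ and $pm$ for $m$ gives two symmetries:
\begin{align}
H_q(\ba;\bb\,|\,t)&=H_q(\overline{\bb};\overline{\ba}\,|\,t^{-1}),\label{eqn:swap}\\
H_q(p\ba;p\bb\,|\,t)&=H_q(\ba;\bb\,|\,t)\qquad(t\in\F_p^\times).\label{eqn:frob}
\end{align}

\subsection{Counting points}

For $v=(v_0,\dots,v_3)\in A^4$, write $|v|:=\sum_iv_i$ and $G(v):=\prod_iG(v_i)$. Call $v$ \emph{degenerate} if $|v|=0$ and some $v_i=0$. Put $\epsilon(v):=1$ if $v$ is degenerate and $\epsilon(v):=0$ otherwise, and define
\begin{equation}\label{eqn:W}
W(v):=q^{\epsilon(v)-1}\,G(v)\,G(-|v|)\,\chi_{|v|}(-4\psi).
\end{equation}
Let $\Lambda\subseteq A^4$ be the group of solutions of
\begin{equation}\label{eqn:Lambda}
v_i+3v_{\sigma(i)}=|v|\qquad(i=0,1,2,3).
\end{equation}
Finally, put
\[ a_q:=\#X_{\sigma,\psi}(\F_q)-(q^2+q+1),\qquad\nu_n(q):=\#\{x\in\F_q:x^n=-1\}=\sum_{a\in A,\ na=0}\chi_a(-1). \]

\begin{prop}\label{prop:count}
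We have
\[ a_q=\frac1{1-q}\sum_{v\in\Lambda}W(v)+q\,e_q, \]
where $e_q=0,\ 0,\ 2(\nu_4(q)-1),\ 4\nu_2(q),\ 2$ for $\Fsf_4,\ \Fsf_1\Lsf_3,\ \Fsf_2\Lsf_2,\ \Lsf_2\Lsf_2,\ \Lsf_4$, respectively.
\end{prop}

\begin{proof}
The sum of $\Theta(wF(x))$ over $w\in\F_q$ and $x\in\F_q^4$ is $q\bigl(1+(q-1)\#X_{\sigma,\psi}(\F_q)\bigr)$, and the terms with $w=0$ contribute $q^4$. We sort the other terms by the support $I\subseteq J:=\{0,1,2,3\}$ of $x$, and get
\[ qa_q=\sum_{I\subseteq J}E_I,\qquad E_I:=\frac1{q-1}\sum_{w\neq0}\ \sum_{\supp x=I}\Theta(wF(x)). \]
In each $E_I$, we apply \eqref{eqn:fourier} to every nonvanishing monomial of $wF(x)$, using the index $v_i$ for $wx_i^3x_{\sigma(i)}$.

\smallskip\noindent\emph{Step 1: The torus.}
For $I=J$ there is a fifth monomial, with index $b$ say. Summing over $w$ forces $b=-|v|$, and summing over $x_{\sigma(i)}$ then forces \eqref{eqn:Lambda}. Hence
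\begin{equation}\label{eqn:torus}
E_J=\frac1{1-q}\sum_{v\in\Lambda}G(v)G(-|v|)\chi_{|v|}(-4\psi).
\end{equation}

\smallskip\noindent\emph{Step 2: The coordinate hyperplanes.}
For $I\neq J$, the nonvanishing monomials are indexed by $I':=\{i\in I:\sigma(i)\in I\}$, and we set $v_i:=0$ for $i\notin I'$. Summing over $w$ and $x$ forces $|v|=0$, and forces $v_i+3v_{\sigma(i)}=0$ whenever $\sigma(i)\in I$. If $\sigma(i)\notin I$, the last equation holds anyway, because neither $i$ nor $\sigma(i)$ is in $I'$. So the surviving $v$ are the degenerate elements of $\Lambda$ supported in $I'$.

A degenerate $v\in\Lambda$ satisfies $v_i=-3v_{\sigma(i)}$, so if it vanishes at one index, it vanishes on the whole cycle of $\sigma$ through that index. Its support is thus a union of cycles, and lies in $I'$ if and only if it lies in $I$. Therefore
\[ E_I=\kappa(I)\sum_{\substack{v\in\Lambda\text{ degenerate}\\ \supp v\subseteq I}}G(v),\qquad\text{where }\kappa(I):=\frac{(q-1)^{\#I}}{(1-q)^{\#I'}}. \]
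Put $\tau(v):=\sum_{\supp v\subseteq I\subseteq J}\kappa(I)$. Since $\kappa(J)=1$, we obtain
\begin{equation}\label{eqn:boundary}
\sum_{I\neq J}E_I=\sum_{v\in\Lambda\text{ degenerate}}(\tau(v)-1)\,G(v).
\end{equation}
Now add \eqref{eqn:torus} and \eqref{eqn:boundary}. As $\frac1{1-q}-1=\frac q{1-q}$, the terms $-G(v)$ supply exactly the factor $q^{\epsilon(v)}$ in \eqref{eqn:W}:
\[ qa_q=\frac q{1-q}\sum_{v\in\Lambda}W(v)+\sum_{v\in\Lambda\text{ degenerate}}\tau(v)G(v). \]
It remains to show that the last sum is $q^2e_q$.

\smallskip\noindent\emph{Step 3: The transfer matrix.}
Let $1_I$ be the indicator function of $I$. With rows and columns numbered $0,1$, we have
\[ \kappa(I)=\prod_{i\in J}R_{1_I(i),\,1_I(\sigma(i))},\qquad R:=\begin{pmatrix}1&1\\q-1&-1\end{pmatrix}. \]
So $\tau(v)$ is a product over the cycles of $\sigma$. A cycle of length $n$ contributes $(-1)^n$ if it lies in $\supp v$, and $\Tr R^n$ if $v$ vanishes on it. Since $\Tr R=0$ and $R^2=q$, this trace is $0$ for odd $n$ and $2q^{n/2}$ for even $n$.

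Thus a degenerate $v$ contributes only if all cycles on which it vanishes have even length. For $\Fsf_4$ and $\Fsf_1\Lsf_3$ this never happens. The vector $v=0$ contributes $2q^2$ for $\Lsf_4$, $4q^2$ for $\Lsf_2\Lsf_2$, and $0$ for $\Fsf_2\Lsf_2$. Any other contributing $v$ vanishes on a $2$-cycle and has remaining coordinates $(a,-a)$ with $a\neq0$, so that $\tau(v)G(v)=2q^2\chi_a(-1)$ by \eqref{eqn:reflect}. For $\Fsf_2\Lsf_2$, condition \eqref{eqn:Lambda} reads $4a=0$, and the total is $2q^2(\nu_4(q)-1)$. For $\Lsf_2\Lsf_2$, it reads $2a=0$ and there are two $2$-cycles, so the total is $4q^2+4q^2(\nu_2(q)-1)=4q^2\nu_2(q)$.
\end{proof}

\subsection{Clustering the characters}

For $c\in A^4$ and $m\in A$, write $c+m:=c+(m,m,m,m)$. The \emph{cluster} of $c$ is $\{c+m:m\in A\}$. By \eqref{eqn:Lambda}, $\Lambda$ is a union of clusters.

Suppose that $|c|\in\{0,\frac12\}$. Let $\br:=\{b\in\Q/\Z:4b=|c|\}$, and let $\bd$ be the set of elements of $\br$ that occur among the $c_i$. Cancelling $\bd$ leaves two disjoint multisets of size $d=4-\#\bd$:
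\[ \ba_c:=\{c_0,c_1,c_2,c_3\}-\bd,\qquad\bb_c:=\br-\bd. \]

\begin{prop}\label{prop:cluster}
For $c\in A^4$ with $|c|\in\{0,\frac12\}$, we have
\[ \frac1{1-q}\sum_{m\in A}W(c+m)=W(c)\,H_q(\ba_c;\bb_c\,|\,\psi^4). \]
\end{prop}

\begin{proof}
The set $\br=\overline{\br}$ is $\bu_4$ or $\bu_8-\bu_4$, so all multisets involved are admissible. In both cases
\[ (\overline{\br})_{-m}=\chi_m(4)^4\,\frac{G(-4m-|c|)}{G(-|c|)}; \]
this is the definition in the first case, and follows from \eqref{eqn:dup} with $a=-4m$ in the second. Next, $c+m$ is degenerate exactly when $-m$ lies in $\br$ and equals some $c_i$, so $\epsilon(c+m)=\bd[-m]$. Hence
\begin{align*}
\frac{W(c+m)}{W(c)}&=q^{\bd[-m]-\bd[0]}\,(\ba_c+\bd)_m\,(\overline{\bb_c}+\overline{\bd})_{-m}\,\chi_m(\psi^4)\\
&=(\ba_c)_m(\overline{\bb_c})_{-m}\,\chi_m((-1)^d\psi^4)
\end{align*}
by \eqref{eqn:cancel}. Now sum over $m$.
\end{proof}

For $u\in\F_q^\times$, write $\phi_u(q):=\chi_{1/2}(u)=\pm1$, which does not depend on $\omega$. In particular, $\phi_{\sqrt{-1}}(q)=\chi_{1/4}(-1)$ if $4\mid q-1$, and $\phi_{\sqrt2}(q)=\chi_{1/4}(2)$ if $8\mid q-1$, for either choice of square root.

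\begin{lem}\label{lem:table}
In each row of the following table, if $N\mid q-1$, then $c\in A^4$, and $\ba_c$, $\bb_c$, $W(c)$ are as listed.
\begin{equation}\label{table:types}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
j&N&c&\ba_c&\bb_c&W(c)\\ \hline\hline
1&1&(0,0,0,0)&0,0,0&\frac14,\frac12,\frac34&1\\
2&2&(0,0,\frac12,\frac12)&0,\frac12&\frac14,\frac34&\phi_{-1}(q)\,q\\
4&4&(0,0,\frac14,\frac34)&0&\frac12&\phi_{\sqrt{-1}}(q)\,q\\
4'&4&(0,\frac14,\frac12,\frac34)&0,\frac14,\frac12,\frac34&\frac18,\frac38,\frac58,\frac78&\phi_{\sqrt{-1}}(q)\phi_\psi(q)\,q\\
5&5&(\frac15,\frac25,\frac35,\frac45)&\frac15,\frac25,\frac35,\frac45&0,\frac14,\frac12,\frac34&q\\
7&7&(\frac12,\frac1{14},\frac9{14},\frac{11}{14})&\frac1{14},\frac9{14},\frac{11}{14}&0,\frac14,\frac34&q\\
8&8&(\frac12,\frac34,\frac18,\frac58)&\frac18,\frac58&0,\frac14&\phi_{\sqrt2}(q)\,q
\end{array}
\end{equation}
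\end{lem}

\begin{proof}
We have $|c|=\frac12$ in row $4'$ and $|c|=0$ in the others, which gives $\ba_c$ and $\bb_c$. The vector $c$ is degenerate in the first three rows only. In the first five rows, the Gauss sums in \eqref{eqn:W} with nonzero argument pair off, and \eqref{eqn:reflect} gives $W(c)$.

For row $7$, multiply \eqref{eqn:dup} over $a=\frac17,\frac27,\frac47$. These values sum to $0$ and are permuted by doubling, so $G(\frac1{14})G(\frac9{14})G(\frac{11}{14})=G(\frac12)^3$. Hence $W(c)=q^{-1}G(\frac12)^4=q$.

For row $8$, formula \eqref{eqn:dup} with $a=\frac18$ gives $W(c)=q^{-1}\chi_{1/4}(2)^{-1}G(\frac12)^2G(\frac14)G(\frac34)$. This equals $\phi_{\sqrt2}(q)q$, since $-1$ is a fourth power in $\F_q$.
\end{proof}

For row $j$ of \eqref{table:types}, we define
\begin{equation}\label{eqn:Tj}
T_j(q):=W(c)\sum_{k\in(\Z/N\Z)^\times}H_q(k\ba_c;k\bb_c\,|\,\psi^4)\quad\text{if $N\mid q-1$},
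\end{equation}
and $T_j(q):=0$ otherwise. Here and below, classes $k$ are represented by odd integers; the multisets $k\ba_c,k\bb_c$ then depend only on the class.

\subsection{The five pencils}

We now list the clusters.

\begin{prop}\label{prop:five}
For every odd $q$ and every $\psi\in\F_q^\times$, we have
\[ a_q=\begin{cases}
T_1(q)+3T_2(q)+6T_4(q),&\text{for }\Fsf_4;\\
T_1(q)+T_7(q),&\text{for }\Fsf_1\Lsf_3;\\
T_1(q)+T_2(q)+T_4(q)+T_8(q)+2q(\nu_4(q)-1),&\text{for }\Fsf_2\Lsf_2;\\
T_1(q)+T_2(q)+T_{4'}(q)+4q\nu_2(q),&\text{for }\Lsf_2\Lsf_2;\\
T_1(q)+T_5(q)+2q,&\text{for }\Lsf_4.
\end{cases} \]
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of solutions $v\in(\Q/\Z)^4$ of \eqref{eqn:Lambda} with $v_0=0$; it does not depend on $q$. Each cluster has exactly one member with $v_0=0$, so the clusters in $\Lambda$ correspond to the elements of $\Gamma$ of order dividing $q-1$. We group these elements by the cyclic subgroup they generate. Say that a cyclic subgroup has \emph{type $j$} if, with $N$ and $c$ as in row $j$ of \eqref{table:types}, it has order $N$ and has a generator $v$ that becomes $c$ after adding a constant to all coordinates and reordering them.

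We claim that the generators of a subgroup of type $j$ together contribute $T_j(q)$ to $\frac1{1-q}\sum_{\Lambda}W$. If $N\nmid q-1$, they contribute nothing. Otherwise they are the $kv$ with $k\in(\Z/N\Z)^\times$, and we may choose each $k$ prime to $q-1$. The cluster of $kv$ contains a reordering of $kc$. Since $W$ is symmetric in the coordinates, Proposition \ref{prop:cluster} shows that this cluster contributes $W(kc)H_q(k\ba_c;k\bb_c\,|\,\psi^4)$. Finally, $W(kc)$ is $W(c)$ computed with $\omega^k$ in place of $\omega$, and the last column of \eqref{table:types} does not depend on $\omega$. So $W(kc)=W(c)$, proving the claim.

By Proposition \ref{prop:count}, it remains to solve \eqref{eqn:Lambda} with $v_0=0$ and list the types. The trivial subgroup has type $1$. For the first three pencils, the equation for $i=0$ says that $|v|=0$.
\begin{itemize}
\item For $\Fsf_4$, the other equations say that $4v=0$, so $\Gamma\simeq(\Z/4\Z)^2$. The three elements of order $2$ are reorderings of $(0,0,\frac12,\frac12)$. The twelve of order $4$ are reorderings of $\frac14(0,0,1,3)$ or of its translates $\frac14(1,1,2,0)$ and $\frac14(3,3,0,2)$. We get three subgroups of type $2$ and six of type $4$.
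\item For $\Fsf_1\Lsf_3$, we find $v=(0,9u,-3u,u)$ with $7u=0$. Taking $u=\frac17$ and adding $\frac12$ gives type $7$.
\item For $\Fsf_2\Lsf_2$, we find $v=(0,2u,u,-3u)$ with $8u=0$. Taking $u=\frac12,\frac14,\frac18$ and adding $0,\frac34,\frac12$ gives types $2,4,8$, respectively.
\item For $\Lsf_2\Lsf_2$, the equations for $i=1,3$ give $v=(0,2u,u,-u)$, and the others say that $4u=0$. Taking $u=\frac12,\frac14$ gives types $2,4'$.
\item For $\Lsf_4$, the equations for $i=3,0$ give $v=(0,u,-u,3u)$, and the others say that $5u=0$. Taking $u=\frac15$ and adding $\frac35$ gives type $5$.\qedhere
\end{itemize}
\end{proof}

\begin{exm}
Take $q=3$ and $\psi=1$. Then $G(\frac12)^2=-3$, so $T_1(3)=-2$ and $T_2(3)=3$; the other $T_j(3)$ vanish, as do $\nu_2(3)$ and $\nu_4(3)$. Proposition \ref{prop:five} gives $20$, $11$, $8$, $14$, and $17$ points on the five surfaces, in agreement with direct enumeration.
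\end{exm}

\section{Proof of the main theorem}\label{S:proof}

We return to $\psi\in\Q\smallsetminus\{0,\pm1\}$ and $t=\psi^{-4}$.

\subsection{From point counts to \texorpdfstring{$L$}{L}-series}\label{sec:Lseries}

We first check the smoothness behind \eqref{eqn:zeta}.

\begin{lem}\label{lem:smooth}
For $p\notin S$, the surface $X_{\sigma,\psi}$ is smooth over $\F_p$.
\end{lem}

\begin{proof}
At a singular point, put $y_i:=x_i^3x_{\sigma(i)}$ and $z:=\psi x_0x_1x_2x_3$. The equation $x_{\sigma(i)}\partial_{\sigma(i)}F=0$ reads $y_i-z=-3(y_{\sigma(i)}-z)$. For a cycle of length $n=1,2,3,4$, the number $1-(-3)^n=4,-8,28,-80$ has only bad prime factors, so $y_i=z$ for all $i$. Multiplying gives $tz^4=z^4$, so $z$ and all $y_i$ vanish.

Now choose $i$ with $x_i\neq0$. Then $x_{\sigma(i)}=0$ and $0=\partial_{\sigma(i)}F=x_i^3-4\psi\prod_{j\neq\sigma(i)}x_j$. So $x_{\sigma(i)}$ is the only vanishing coordinate. But then $y_j\neq0$ for $j\notin\{i,\sigma(i)\}$, a contradiction.
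\end{proof}

Next we recall the hypergeometric $L$-series of \cite[\S 4.1]{DKSSVW}. The \emph{field of definition} $K$ of $\ba,\bb$ is the fixed field of those cyclotomic automorphisms $\zeta\mapsto\zeta^k$ for which $k\ba=\ba$ and $k\bb=\bb$. Let $M\supseteq K$ be abelian over $\Q$, and let $f$ be the residue degree in $M$ of a prime $p\notin S$. Then
\begin{equation}\label{eqn:Ldef}
L_S(H(\ba;\bb\,|\,t),M,s):=\prod_{p\notin S}\ \prod_{k\in\Gal(M|\Q)/\langle p\rangle}\exp\biggl(\sum_{r\geq1}H_{p^{fr}}(k\ba;k\bb\,|\,t)\frac{p^{-frs}}r\biggr),
\end{equation}
where one generator $\omega$ is fixed for each finite field. By \eqref{eqn:frob}, the choice of representatives $k$ does not matter. The inner factors correspond to the primes $\frakp$ of $M$ above $p$, and twisting by $\phi$ multiplies the $r$th term by $\phi(\frakp)^r$. For the characters in \eqref{eqn:seven}, Euler's criterion gives $\phi(\frakp)^r=\phi(p^{fr})$ in the notation of section \ref{S:counts}, for every $\frakp$ above $p$.

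We say that a Dirichlet series has \emph{traces} $b_q$ if it equals
\[ \exp\biggl(\sum_{p\notin S}\sum_{n\geq1}b_{p^n}\frac{p^{-ns}}n\biggr). \]
Traces add when series are multiplied, and replacing $s$ by $s-1$ multiplies $b_q$ by $q$.

\begin{lem}\label{lem:traces}
The series in Main Theorem \textup{\ref{mainthm}} have the following traces.
\begin{enumerate}[\upshape(a)]
\item $L_S(X_{\sigma,\psi},s)$ has traces $a_q$.
\item $\zeta_{\Q,S}(s)$, $\zeta_{\Q(\sqrt{-1}),S}(s)$, and $\zeta_{\Q(\zeta_8),S}(s)$ have traces $1$, $\nu_2(q)$, and $\nu_4(q)$.
\item $\calL_j$ has traces $T_j(q)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) restates \eqref{eqn:zeta}.

For (b), the rings of integers are $\Z[x]/(x^h+1)$ with $h=1,2,4$. A prime of degree $f$ above $p$ corresponds to an irreducible factor of degree $f$ of $x^h+1$ modulo $p$. Its contribution to $b_{p^n}$ is $f$ if $f\mid n$ and $0$ otherwise, which is the number of roots of that factor in $\F_{p^n}$.

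For (c), the base field of $\calL_j$ is $M=\Q(\zeta_N)$, with $N$ as in row $j$ of \eqref{table:types}. So $f$ is the order of $p$ modulo $N$, and $q=p^n$ occurs in \eqref{eqn:Ldef} exactly when $N\mid q-1$. In that case $1/r=f/n$. By \eqref{eqn:frob}, $f$ times the sum over $(\Z/N\Z)^\times/\langle p\rangle$ is the sum over $(\Z/N\Z)^\times$. Hence the trace of $L_S(H(\ba;\bb\,|\,t^{\pm1}),M,s,\phi)$ at such $q$ is
\[ \phi(q)\sum_{k\in(\Z/N\Z)^\times}H_q(k\ba;k\bb\,|\,t^{\pm1}). \]
Now compare \eqref{eqn:seven} with \eqref{table:types} and \eqref{eqn:Tj}. In every row, the twist and the shift in $s$ give the factor $W(c)$. In rows $5,7,8$, the parameters agree and $t^{-1}=\psi^4$. In rows $1,2,4,4'$, both multisets are stable under negation, and the sums agree by \eqref{eqn:swap}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Main Theorem \textup{\ref{mainthm}}]
By Lemma \ref{lem:traces}, the five formulas of Proposition \ref{prop:five} say that the two sides of each of (a)--(e) have the same traces. This proves (a)--(e).

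We turn to the final assertions. The parameters of $\calL_7$ are preserved by an odd $k$ exactly when $k\equiv1,2,4\pmod7$, and those of $\calL_8$ exactly when $k\equiv1\pmod4$. This gives the stated fields $K$. In both cases the second set of parameters is the negative of the first, and $k\mapsto-k$ permutes the inner factors of \eqref{eqn:Ldef}. So the $L$-series agree.

For $M=K$, one convention is needed for this last statement to make sense, because \eqref{eqn:Ldef} then also involves $q\equiv2,4\pmod7$, respectively $q\equiv5\pmod8$, where \cite{DKSSVW} leaves $H_q$ undefined. For these $q$, the multiset $\bb$ is admissible and $\ba$ is the orbit of a single element $\alpha$ under multiplication by $q$. Following Beukers \cite{Beukers}, we take $(\ba)_m:=G(m+\alpha)/G(\alpha)$ in Definition \ref{def:H}, with Gauss sums over $\F_{q^d}$ formed from a generator extending $\omega$. The substitution $m\mapsto pm$ still gives \eqref{eqn:frob}, so \eqref{eqn:Ldef} is well defined and the preceding argument applies.
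\end{proof}

\begin{thebibliography}{99}

\bibitem{Abdelraouf}
A.~Abdelraouf, \emph{Hypergeometric motives from toric hypersurfaces}, arXiv:2509.17624.

\bibitem{Beukers}
F.~Beukers, \emph{Fields of definition of finite hypergeometric functions}, arXiv:1805.02863.

\bibitem{BCM}
F.~Beukers, H.~Cohen, and A.~Mellit, \emph{Finite hypergeometric functions}, Pure Appl.\ Math.\ Q.\ \textbf{11} (2015), 559--589.

\bibitem{Cohen}
H.~Cohen, \emph{Number theory, Volume I: Tools and Diophantine equations}, Grad.\ Texts in Math., vol.~239, Springer, 2007.

\bibitem{Davis}
R.~Davis, J.~Dukes, T.~Gomes Ribeiro, E.~Orvis, A.~Salerno, L.~Sturman, and U.~Whitcher, \emph{Hypergeometric decomposition of Delsarte K3 pencils}, arXiv:2508.15049.

\bibitem{Delsarte}
J.~Delsarte, \emph{Nombre de solutions des \'equations polynomiales sur un corps fini}, S\'eminaire Bourbaki, Exp.~39, 1951.

\bibitem{DKSSVW}
C.~F.~Doran, T.~L.~Kelly, A.~Salerno, S.~Sperber, J.~Voight, and U.~Whitcher, \emph{Hypergeometric decomposition of symmetric K3 quartic pencils}, Res.\ Math.\ Sci.\ \textbf{7} (2020). References are to arXiv:1810.06254.

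\bibitem{Greene}
J.~Greene, \emph{Hypergeometric functions over finite fields}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{301} (1987), 77--101.

\bibitem{Katz}
N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann.\ of Math.\ Stud., vol.~124, Princeton University Press, 1990.

\bibitem{Kloosterman}
R.~Kloosterman, \emph{Zeta functions of monomial deformations of Delsarte hypersurfaces}, arXiv:1706.01626.

\bibitem{Koblitz}
N.~Koblitz, \emph{The number of points on certain families of hypersurfaces over finite fields}, Compositio Math.\ \textbf{48} (1983), 3--23.

\bibitem{Miyatani}
K.~Miyatani, \emph{Monomial deformations of certain hypersurfaces and two hypergeometric functions}, arXiv:1411.5116.

\bibitem{Nakagawa}
A.~Nakagawa, \emph{Artin $L$-functions of diagonal hypersurfaces and generalized hypergeometric functions over finite fields}, arXiv:2111.15054.

\bibitem{Otsubo}
N.~Otsubo, \emph{Hypergeometric functions over finite fields}, arXiv:2108.06754.

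\bibitem{Stanley}
R.~P.~Stanley, \emph{Enumerative combinatorics, Volume 1}, 2nd ed., Cambridge University Press, 2012.

\bibitem{Weil}
A.~Weil, \emph{Numbers of solutions of equations in finite fields}, Bull.\ Amer.\ Math.\ Soc.\ \textbf{55} (1949), 497--508.

\end{thebibliography}

\end{document}
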